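# Group gradings on the restricted Hamiltonian, contact and Melikyan Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over an algebraically closed field of characteristic $p>3$, we classify all group gradings on the simple Lie algebras $H(2r;\underline 1)^{(2)}$ and $K(2r+1;\underline 1)^{(1)}$. We classify $G$-gradings up to isomorphism, for every $G$, and fine gradings up to equivalence. This settles a problem left open by Bahturin and Kochetov in 2011. Unlike in the Witt and special cases, fine gradings occur in continuous families. For the restricted Melikyan algebra, we prove that fine gradings correspond bijectively to conjugacy classes of maximal tori.

## 1. Introduction

Throughout, $F$ is algebraically closed of characteristic $p>3$. The support of a group grading on a simple Lie algebra generates an abelian group, so all grading groups are abelian and written additively. A grading is *fine* if it has no proper refinement among group gradings. For isomorphism, equivalence and universal groups, see [EK, Ch. 1].

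The nonclassical restricted simple Lie algebras form four series $W,S,H,K$, together with the Melikyan algebra $M=M(1,1)$ for $p=5$ [PS, Cor. 1.3].

### 1.1. Previous results

- McGraw [M1, M2] described the gradings on the graded Cartan type algebras and the Melikyan algebras by groups **without $p$-torsion**.
- Bahturin and Kochetov [BK] classified gradings by arbitrary groups on the restricted algebras of types $W$ and $S$, and on $H(2;\underline1)^{(2)}$. Each has finitely many fine gradings. They state that the classification for $H(2r;\underline1)^{(2)}$ with $r>1$ remains open, and they do not treat $K$ or $M$.
- Gradings by elementary abelian $p$-groups amount to tori of derivations. Tori were studied by Demushkin and Strade for the Cartan types [St, §7.5] and by Skryabin for $M$ [S1]. In particular, Strade showed that contact algebras have infinitely many conjugacy classes of maximal tori; see also [BFS].

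Later classifications, such as [HK] and [KY], concern classical algebras and superalgebras. To my knowledge, the cases $H$ with $r>1$, $K$ and $M$ have remained open.

### 1.2. Invariants and normal forms

Let $O=F[t_1,\dots,t_m]/(t_1^p,\dots,t_m^p)$, with maximal ideal $\mathfrak m$, derivation algebra $W$ and de Rham complex $\Omega$. Write $\beta(0)$ for the reduction of a form $\beta$ modulo $\mathfrak m$, and $L_\xi$ for the Lie derivative. Let $r\geq1$.

For $m=2r$, call a 2-form $\omega$ *Hamiltonian* if it is exact and $\omega(0)$ is nondegenerate. The second derived algebra of $\{\xi\in W: L_\xi\omega=0\}$ is $H=H(2r;\underline1)^{(2)}$.

For $m=2r+1$, call a 1-form $\alpha$ *contact* if $\alpha(0)\ne0$ and $d\alpha(0)$ is nondegenerate on $\ker\alpha(0)$. The derived algebra of $\{\xi\in W:L_\xi\alpha\in O\alpha\}$ is $K=K(2r+1;\underline1)^{(1)}$.

Up to isomorphism, these algebras do not depend on the chosen form. By Section 4, each $G$-grading on $H$ or $K$ comes from a unique $G$-grading on $O$ in which $\omega$, or some generator $\alpha$ of $O\alpha$, is homogeneous. We attach the following data to it.

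- $g\in G$ is the degree of the form.
- $P\subseteq G$ is the group of degrees of homogeneous units of $O$. It is isomorphic to $\mathbb Z_p^s$ for some $s$. Put $P_F=P\otimes_{\mathbb F_p}F$.
- $\Xi$ is the multiset of degrees of the $G/P$-graded space $\mathfrak m/\mathfrak m^2$.

Let $I$ be the span of the homogeneous elements of $\mathfrak m$. Then $O/I$ is canonically the group algebra $F[P]$, with basis $y^c$, $c\in P$ (Lemma 4). Identify $c$ with $y^{-c}dy^c$. The de Rham complex of $F[P]$ becomes $F[P]\otimes\Lambda P_F$, with
$$d(y^c\tau)=y^c\,c\wedge\tau\qquad(\tau\in\Lambda P_F).\tag{1}$$
Let $\operatorname{res}$ be the map on forms induced by $O\to O/I$. If $g\in P$, write
$$\operatorname{res}\omega=y^g\sigma\quad(\sigma\in\Lambda^2P_F),\qquad \operatorname{res}\alpha=y^g\lambda\quad(\lambda\in P_F).$$
If $g\notin P$, the restriction is zero, and we put $\sigma=0$ or $\lambda=0$.

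To define the normal forms, choose a basis $b_1,\dots,b_s$ of a subgroup $P\cong\mathbb Z_p^s$ of $G$, elements $g,c_1,\dots,c_k\in G$, and scalars $\lambda_i\in F$. Let $O$ be generated by $y_1,\dots,y_s$, with $y_i^p=1$, and by the other variables appearing in the relevant formula, each with zero $p$-th power. Put $\theta_i=dy_i/y_i$ and
$$\deg y_i=b_i,\qquad \deg x_i=\deg z=g,\qquad \deg u_j=c_j,\qquad\deg v_j=g-c_j.$$

**(H1)** For $s+k=r$:
$$\omega=\sum_{i=1}^s dx_i\wedge\theta_i+\sum_{j=1}^k du_j\wedge dv_j.$$

**(H2)** For $s+k=r+1$, $s\ge2$ and $g=b_1$:
$$\omega=dy_1\wedge\Big(\theta_2+\sum_{i=3}^s\lambda_i\theta_i\Big)+\sum_{i=3}^s dx_i\wedge\theta_i+\sum_{j=1}^k du_j\wedge dv_j.$$

**(K1)** For $s+k=r$:
$$\alpha=dz+\sum_{i=1}^s x_i\theta_i+\sum_{j=1}^k u_j\,dv_j.$$

**(K2)** For $s+k=r+1$, $s\ge1$ and $g=0$:
$$\alpha=\theta_1+\sum_{i=2}^s(\lambda_i+x_i)\theta_i+\sum_{j=1}^k u_j\,dv_j.$$

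The $\theta_i$ are closed, so these forms are Hamiltonian or contact by inspection. They are homogeneous of degree $g$ and therefore define $G$-gradings on $H$ or $K$.

### 1.3. New results

**Theorem 1.** *Let $G$ be any abelian group.*

*(a) Every $G$-grading on $H$ is isomorphic to one of type (H1) or (H2). Two $G$-gradings on $H$ are isomorphic if and only if they have the same $(P,\Xi,g,F\sigma)$.*

*(b) Every $G$-grading on $K$ is isomorphic to one of type (K1) or (K2). Two $G$-gradings on $K$ are isomorphic if and only if they have the same $(P,\Xi,g+P,F\lambda)$.*

Call a normal form *universal* if its group is $U=P\oplus\mathbb Z^{r+1-s}$, where the second summand has basis $g,c_1,\dots,c_k$ in types (H1), (K1), and basis $c_1,\dots,c_k$ in types (H2), (K2).

**Theorem 2.** *Up to equivalence, the fine gradings on $H$ and $K$ are exactly the universal normal forms. Their universal groups are $\mathbb Z_p^s\times\mathbb Z^{r+1-s}$. Different types or values of $s$ give inequivalent gradings, and the equivalence classes are as follows.*

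| Type | Range of $s$ | Classes for each $s$ |
|---|---|---|
| (H1) | $0\le s\le r$ | one |
| (H2) | $2\le s\le r+1$ | $[1:\lambda_3:\dots:\lambda_s]\in\mathbb P^{s-2}(F)/GL_{s-1}(\mathbb F_p)$ |
| (K1) | $0\le s\le r$ | one |
| (K2) | $1\le s\le r+1$ | $[1:\lambda_2:\dots:\lambda_s]\in\mathbb P^{s-1}(F)/GL_{s}(\mathbb F_p)$ |

Thus $H$ has three fine gradings for $r=1$ and infinitely many for every $r>1$.

A grading with universal group $U$ determines a torus $\operatorname{Hom}(U,F)$ of derivations, where $\chi$ acts in degree $c$ by the scalar $\chi(c)$.

**Theorem 3.** *For $L=H$, $K$ or $M$, this construction gives a bijection from equivalence classes of fine gradings on $L$ to conjugacy classes of maximal tori in $\operatorname{Der}L$. The universal group of a fine grading on $M$ is one of*
$$\mathbb Z^2,\quad \mathbb Z\times\mathbb Z_5,\quad\mathbb Z_5^2,\quad\mathbb Z_5^2\times\mathbb Z_2,\quad\mathbb Z_5^2\times\mathbb Z_3.$$

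For $H$ and $K$ the classification is complete and explicit. For $M$, Theorem 3 reduces fine gradings to the tori studied in [S1]. We do not list those tori or solve the isomorphism problem for $M$ with fixed $G$.

### 1.4. Method

We lift gradings to an associative algebra, as Dos Santos, Hornhardt and Kochetov [DHK] do for the superalgebra $P(n)$. They describe the lifted grading by a graded division algebra and a multiset of cosets. The defining form is then homogeneous, and its degree imposes a symmetry on the multiset.

Our description resembles theirs: the graded division algebra is $F[P]$, and the symmetry of $\Xi$ is $c\mapsto g-c$ (after removing one entry in the contact case). The lifting step for $H$ is in [BK]. The missing step was to determine the form up to graded automorphisms. We show that it is determined by its degree and its restriction to $F[P]$.

## 2. Homogeneous coordinates

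The following is essentially in [BK, §4]. We include a proof to fix the canonical identifications.

**Lemma 4.** *Let $O$ be $G$-graded. Then $P\cong\mathbb Z_p^s$ and $O/I=F[P]$ canonically. There are homogeneous $w_1,\dots,w_{m-s}$ generating $I$ such that*
$$O\cong F[P]\otimes F[w_1,\dots,w_{m-s}]/(w_1^p,\dots,w_{m-s}^p)$$
*as graded algebras. The pair $(P,\Xi)$ is a complete isomorphism invariant, and every graded isomorphism induces the identity on $F[P]$.*

*Proof.* The $p$-th power of a unit is a nonzero scalar, so $pP=0$. The subspace $O_c\cap\mathfrak m$ has codimension one in $O_c$ for $c\in P$, and equals $O_c$ otherwise. So $O/I$ has a unique homogeneous basis $y^c$, $c\in P$, whose members are congruent to $1$ modulo $\mathfrak m$. By uniqueness, $y^cy^{c'}=y^{c+c'}$, and graded isomorphisms preserve this basis. It also follows that $\mathfrak m$ is $G/P$-graded.

For a basis $b_i$ of $P$, lift $y^{b_i}$ to a homogeneous $y_i\in O$. Then $y_i^p=1$. The elements $y_i-1$ form a basis of $\mathfrak m/(\mathfrak m^2+I)$. Complete them to a basis of $\mathfrak m/\mathfrak m^2$ by homogeneous $w_j\in I$. These elements generate $O$, and comparing dimensions gives the stated presentation and $I=(w_1,\dots,w_{m-s})$.

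The multiset $\Xi$ consists of $s$ zeros and the cosets of the $\deg w_j$. Multiplying $w_j$ by a homogeneous unit changes its degree arbitrarily within its coset. Hence $(P,\Xi)$ determines the graded algebra. ∎

**Lemma 5.** *If $\beta\in\Omega^1_g$ and $\operatorname{res}\beta=0$, then $\beta=dh+\gamma$ with $h\in I_g$ and $\gamma\in(I\Omega^1)_g$.*

*Proof.* Write $\beta=\sum a_i\,dy_i+\sum f_j\,dw_j$ with homogeneous coefficients. The hypothesis says that $a_i\in I$. Take $h=\sum f_jw_j$ and $\gamma=\sum a_i\,dy_i-\sum w_j\,df_j$. ∎

## 3. A graded Darboux theorem

The next result is an analogue of the equivariant Darboux theorem of Moser and Weinstein; see [Kn] for an algebraic version in characteristic zero. Their flows are unavailable in characteristic $p$. We replace them by an open-orbit argument in the spirit of Mather's lemma from singularity theory. For the ungraded theory, see [S2].

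**Proposition 6.** *Fix a $G$-grading on $O$.*

*(a) Let $\omega,\omega'$ be Hamiltonian forms of degree $g$ with $\operatorname{res}\omega=\operatorname{res}\omega'$. Then $\omega'=\varphi(\omega)$ for some graded automorphism $\varphi$.*

*(b) Let $\alpha,\alpha'$ be contact forms of degree $g$ with $\operatorname{res}\alpha=\operatorname{res}\alpha'$. Then $\alpha'=f\varphi(\alpha)$ for some graded automorphism $\varphi$ and some $f\in1+I_0$.*

*Proof.* Let $z_1,\dots,z_m$ denote the coordinates $y_i,w_j$. Each $\xi\in(IW)_0$ defines a graded endomorphism $z_i\mapsto z_i+\xi(z_i)$, because $\xi(z_i)^p=0$. By Lemma 4, every graded automorphism has this form. So the group $\mathcal G$ of graded automorphisms is an open subset of the vector space $(IW)_0$. It is smooth and connected, has Lie algebra $(IW)_0$, and does not change restrictions of forms.

(a) Consider the $\mathcal G$-stable affine space
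$$E=\{\eta\in\Omega^2_g:\ \eta\text{ exact},\ \operatorname{res}\eta=\operatorname{res}\omega\}.$$
We show that the differential $\xi\mapsto L_\xi\omega$ of the orbit map $\mathcal G\to E$ is surjective.

A tangent vector to $E$ has the form $d\beta$, with $\beta\in\Omega^1_g$ and $d\operatorname{res}\beta=0$. Use the inclusion $F[P]\subseteq O$ from Lemma 4 to subtract the closed form $\operatorname{res}\beta$ from $\beta$. By Lemma 5, we then have $d\beta=d\gamma$ with $\gamma\in(I\Omega^1)_g$.

The map $\xi\mapsto\iota_\xi\omega$ is an $O$-module isomorphism $W\to\Omega^1$ of degree $g$. Hence $\gamma=\iota_\xi\omega$ for some $\xi\in(IW)_0$, and $L_\xi\omega=d\gamma=d\beta$.

It follows that the orbit of $\omega$ contains a nonempty open subset of $E$. So does the orbit of $\omega'$. Since $E$ is irreducible, the two orbits meet.

(b) The group $\mathcal G\ltimes(1+I_0)$ acts on the affine space
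$$E=\{\eta\in\Omega^1_g:\operatorname{res}\eta=\operatorname{res}\alpha\}.$$
By Lemma 5, a tangent vector is $dh+\gamma$ with $h\in I_g$ and $\gamma\in(I\Omega^1)_g$. The $O$-linear map
$$W\oplus O\to O\oplus\Omega^1,\qquad(\xi,f)\mapsto(\alpha(\xi),\ \iota_\xi d\alpha+f\alpha)$$
has degree $g$. The contact condition makes it bijective modulo $\mathfrak m$, hence bijective. So $(h,\gamma)$ has a preimage $(\xi,f)\in(IW)_0\oplus I_0$, and Cartan's formula gives $L_\xi\alpha+f\alpha=dh+\gamma$. Conclude as in (a). ∎

For the trivial grading, this says that all Hamiltonian forms are conjugate, and that all contact forms are conjugate up to a unit.

In that case the proof of (b) also shows that the orbit map of $\alpha$ under the smooth group $\operatorname{Aut}(O)\ltimes O^\times$ has surjective differential. Its stabilizer is therefore smooth. We record the consequence:

**(∗)** Every $\xi\in\mathfrak mW$ with $L_\xi\alpha\in O\alpha$ is tangent to the smooth group of automorphisms of $O$ preserving $O\alpha$.

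## 4. Lifting gradings to $O$

Gradings by $G$ on an algebra correspond to homomorphisms from the diagonalizable group scheme with character group $G$ to the automorphism group scheme [EK, §1.4]. When $G$ has $p$-torsion, the nonreduced structure of this scheme matters.

Let $L$ be $K$ or $M$, and put $\mathfrak g=\operatorname{Der}L$. Write $L=\bigoplus_{i\ge-d}L_{[i]}$ for the standard grading, where $d=2$ for $K$ and $d=3$ for $M$. The subscript $(i)$ denotes the sum of the components of standard degree at least $i$. Let $\mathbf A$ be the automorphism group scheme of $L$, let $A$ be its reduced subgroup, and let $\mathbf A_n$ be its $n$-th Frobenius kernel.

We use the following known facts.

**(F1)** For $K$, we have $\mathfrak g=\{\xi\in W:L_\xi\alpha\in O\alpha\}$. Every automorphism of $K$ is induced by a unique automorphism of $O$ preserving $O\alpha$ [St, Thms. 7.1.2 and 7.3.2].

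**(F2)** For $M$, we have $\mathfrak g=M$ [St, §7.1]. The group $A$ preserves the standard filtration and has Lie algebra $M_{(0)}$. It equals $GL(M_{[-1]})\ltimes A_u$, where $A_u$ is unipotent and acts trivially on the associated graded algebra [S1, Thm. 2.2], [KM].

**(F3)** In both cases $L_{(0)}$ is a maximal subalgebra of $L$, and $\mathfrak g=L+\mathfrak g_{(0)}$ [St]. Hence $\mathfrak g_{(0)}$ is a maximal subalgebra of $\mathfrak g$.

By (∗) and (F2), $\operatorname{Lie}A\supseteq\mathfrak g_{(0)}$ in both cases.

The next lemma uses the divided-power obstruction that appears in [BK, §3], following Waterhouse and Allen–Sweedler. A degree argument makes the computation short.

**Lemma 7.** $\mathbf A=\mathbf A_1A$.

*Proof.* The algebra $L$ contains a copy of $W(1;1)$ in which $z^{i+1}\partial$ has degree $id$. For $M$, take the elements $f(x_1)\partial_1$ (see Section 7). For $K$, with $\alpha=dz+\sum u_j\,dv_j$, take the fields $f(z)\partial_z+f'(z)\sum u_j\partial_{u_j}$. Put $\delta=\operatorname{ad}\partial$ and $R=F[\varepsilon]/(\varepsilon^{p+1})$.

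*Claim: no $\varphi\in\mathbf A(R)$ is congruent to $1+\varepsilon\delta$ modulo $\varepsilon^2$.*

Suppose that $\varphi$ exists. Let $\exp$ denote the exponential series truncated after degree $p-1$. Then $\exp(\varepsilon\delta)$ is an automorphism modulo $\varepsilon^p$.

If $\varphi\equiv\exp(\varepsilon\delta)\pmod{\varepsilon^j}$ with $2\le j<p$, the coefficient of $\varepsilon^j$ in their difference is a derivation $\delta'$. We can remove it by multiplying $\varphi$ by $\exp(-\varepsilon^j\delta')\in\mathbf A(R)$. So we may assume $\varphi=\exp(\varepsilon\delta)+\varepsilon^pQ$ for a linear map $Q$. The coefficient of $\varepsilon^p$ in $\varphi[X,Y]=[\varphi X,\varphi Y]$ gives
$$Q[X,Y]-[QX,Y]-[X,QY]=\sum_{i=1}^{p-1}\frac{[\delta^iX,\delta^{p-i}Y]}{i!\,(p-i)!}.$$
The right side is a bilinear map of degree $-pd$, so we may replace $Q$ by its component of that degree.

Take $X=z^2\partial$ and $Y=z^{p-1}\partial$. Then $[X,Y]=0$. Also $QX=QY=0$, because their degrees are below $-d$. But the right side equals
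$$[2z\partial,\partial]+[\partial,-z\partial]=-3\partial\ne0.$$
This proves the claim.

Since $L$ is defined over $\mathbb F_p$, Frobenius is an endomorphism $\operatorname{Fr}$ of $\mathbf A$. Its image $\mathbf A'$ contains $A$. By the structure theorem for finite connected group schemes [Wa, §14.4], the coordinate ring of $\mathbf A_2$ over $\mathbb F_p$ is $\mathbb F_p[\tau_i]/(\tau_i^{q_i})$, with $q_i\in\{p,p^2\}$.

The subgroup $\operatorname{Fr}(\mathbf A_2)=\mathbf A'\cap\mathbf A_1$ is cut out by the equations $\tau_i^{q_i/p}=0$. So a vector in $\operatorname{Lie}\mathbf A'$ is given by $\tau_i\mapsto a_i\varepsilon$, with $a_i=0$ whenever $q_i=p$. The same formula defines an $R$-point of $\mathbf A_2$. By the claim, $\delta\notin\operatorname{Lie}\mathbf A'$.

Now (F3) gives $\operatorname{Lie}\mathbf A'=\mathfrak g_{(0)}=\operatorname{Lie}A$. Thus $\mathbf A'$ is smooth and equals $A$. Since $\operatorname{Fr}:A\to A$ is a quotient map, $\mathbf A=\mathbf A_1A$. ∎

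**Proposition 8.** *Every $G$-grading on $H$, respectively $K$, is induced by a unique $G$-grading on $O$ for which $F\omega$, respectively $O\alpha$, is a graded subspace. Isomorphisms of gradings correspond to graded isomorphisms of $O$ preserving this subspace.*

*Proof.* It suffices to show that the scheme-theoretic stabilizer of the subspace in $\mathbf{Aut}(O)$ maps isomorphically onto the automorphism group scheme of the Lie algebra. For $H$, this is [BK, Thm. 3.5].

For $K$, the map is bijective on $F$-points and on Lie algebras by (F1). So it is a closed embedding whose image contains $A$ and $\mathbf A_1$. Apply Lemma 7. ∎

If $O\alpha$ is graded, some homogeneous component of $\alpha$ lies outside $\mathfrak m\alpha$ and therefore generates $O\alpha$. Two homogeneous generators differ by a homogeneous unit. Hence $g+P$ and $F\lambda$ are well defined.

## 5. Proof of Theorem 1

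**The isomorphism criteria.** By Proposition 8 and Lemma 4, the stated data are invariants.

Conversely, suppose that they agree. By Lemma 4, we may identify the two graded algebras $O$. Multiply one Hamiltonian form by a scalar, or one contact form by a homogeneous unit, so that the two forms have the same degree and the same restriction. Proposition 6 then gives the required isomorphism.

**The normal forms.** It remains to show that each grading has the invariants of a normal form. Bars denote cosets modulo $P$.

The space $V=W/\mathfrak mW$ is $G/P$-graded, with multiset of degrees $-\Xi$. Let $V_P\subseteq V_{\bar0}$ be spanned by the images of the $y_i\partial/\partial y_i$. It is dual to $P_F$. For any form $\beta$, the restriction of $\beta(0)$ to $V_P$ is $(\operatorname{res}\beta)(0)$.

We need one observation from linear algebra. Let $N$ be a graded symplectic space in which $N_{-\bar c}$ pairs only with $N_{\bar c-\bar g}$. If $N_{\bar0}$ contains an isotropic subspace of dimension $n$, then the degrees of $N^*$ are
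$$\bar0\ (n\text{ times}),\qquad \bar g\ (n\text{ times}),\qquad\text{and pairs }\bar c_j,\ \bar g-\bar c_j.\tag{2}$$
To see this, choose vectors of degree $-\bar g$ dual to a basis of the isotropic subspace. Together with that basis they span a nondegenerate graded subspace. Its orthogonal complement splits into hyperbolic planes with homogeneous bases.

*Hamiltonian case, $\sigma=0$.* The subspace $V_P$ is isotropic. Formula (2), with $N=V$ and $n=s$, gives the invariants of (H1).

*Hamiltonian case, $\sigma\ne0$.* Here $g\in P$. Since $\omega$ is exact, (1) gives $\sigma=g\wedge\ell$ for some $\ell\in P_F$. In particular, $g\ne0$ and $\ell\notin Fg$. Choose a basis of $P$ with $b_1=g$. After reordering the other basis elements and rescaling,
$$\sigma=b_1\wedge\Big(b_2+\sum_{i\ge3}\lambda_ib_i\Big).$$
The kernel of $g$ on $V_P$ is isotropic of dimension $s-1$. Formula (2), with $\bar g=0$ and $n=s-1$, gives the invariants of (H2).

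In the contact case, take $N=\ker\alpha(0)$ with the form $d\alpha(0)$. Then $\Xi$ consists of $\bar g$ and the degrees of $N^*$.

*Contact case, $\lambda=0$.* Both $\operatorname{res}\alpha$ and $\operatorname{res}d\alpha$ vanish, so $V_P$ is an isotropic subspace of $N$. Formula (2), with $n=s$, gives the invariants of (K1).

*Contact case, $\lambda\ne0$.* Here $g\in P$. After multiplying $\alpha$ by a homogeneous unit and reordering a basis of $P$, we have $g=0$ and $\operatorname{res}\alpha=b_1+\sum_{i\ge2}\lambda_ib_i$. This form is closed by (1). So $V_P\cap N$ is isotropic of dimension $s-1$, and (2) gives the invariants of (K2). ∎

## 6. Fine gradings on $H$ and $K$

*Proof of Theorem 2.* We start with three observations.

1. By Theorem 1, every $G$-grading is isomorphic to one induced from a universal normal form by a homomorphism $U\to G$.

2. The support of a universal normal form on the Lie algebra generates $U$. Indeed, factor out the subgroup it generates. The resulting grading is trivial on the Lie algebra, hence on $O$ by Proposition 8. But the degrees of the variables generate $U$.

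3. Inducing a grading along a homomorphism $\pi$ replaces $P$ by $\pi(P)$. This holds because some homogeneous component of any unit is a unit.

Let $\Gamma$ be a universal normal form with group $U$ and parameter $s$. Let $\Gamma'$ be a refinement, possibly $\Gamma$ itself, realized over its universal group $G'$. By observation 1, there are homomorphisms
$$U''\to G'\to U$$
that induce $\Gamma'$ and $\Gamma$, up to isomorphism, from a universal normal form with parameter $s''$. Both maps are surjective, because the supports generate the groups.

Observation 3 gives $s''\ge s$. Comparing free ranks gives $r+1-s''\ge r+1-s$. So $s''=s$ and $U''\cong U$. A surjection between isomorphic finitely generated abelian groups is bijective, so both maps are isomorphisms. Thus $\Gamma$ is fine, with universal group $U$. By observation 1, there are no other fine gradings up to equivalence.

Two such gradings are equivalent exactly when they become isomorphic after relabelling by an isomorphism of their universal groups. Relabelling preserves $s$. It also preserves the type, since $g\in P$ holds in the universal forms (H2), (K2) and fails in (H1), (K1).

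In type (K2), relabelling acts on the line $F\lambda\subseteq P_F$ through $GL(P)$. In type (H2), it must fix $g$. The line $F\sigma=F(g\wedge\ell)$ amounts to the line spanned by $\ell$ in $(P/\langle g\rangle)_F$, on which relabelling acts through $GL(P/\langle g\rangle)$.

Conversely, every element of these finite linear groups lifts to an automorphism of $U$ that fixes $g$ and all $c_j$. Such an automorphism preserves $\Xi$, so Theorem 1 yields the table. ∎

*Proof of Theorem 3 for $H$ and $K$.* The weight decomposition of a torus is a group grading. So every torus lies in $\operatorname{Hom}(U,F)$ for some fine grading. These tori all have dimension $r+1$, and hence they are exactly the maximal tori.

The weight decomposition of $\operatorname{Hom}(U,F)$ is the induced $U/pU$-grading. The group $P$ embeds in $U/pU$. Passing to this quotient changes neither the condition $g\in P$ nor the restriction of the form. By Theorem 1, conjugate tori therefore give the same type, the same $s$ and the same orbit in the table. ∎

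## 7. The Melikyan algebra

Now let $p=5$. Recall from [St, §4.3] that
$$M=O(2;\underline1)\oplus W(2;\underline1)\oplus\widetilde W(2;\underline1).$$
Let $T$ be the diagonal torus of $GL_2=GL(M_{[-1]})\subseteq A$, with basic characters $a,b$. The negative part of $M$ has the following basis.

| Element | $\tilde\partial_1$ | $\tilde\partial_2$ | $1$ | $\partial_1$ | $\partial_2$ |
|---|---|---|---|---|---|
| Weight | $a$ | $b$ | $a+b$ | $2a+b$ | $a+2b$ |
| Standard degree | $-1$ | $-1$ | $-2$ | $-3$ | $-3$ |

Multiplying these elements by $x_1^ix_2^j$, with $0\le i,j\le4$, gives a basis of $M$. Here $x_1$ and $x_2$ have weights $-(2a+b)$ and $-(a+2b)$. The operator $\operatorname{ad}\partial_1$ differentiates coefficients, and
$$[1,\tilde E]=E,\qquad[1,E]=2\operatorname{div}E,\qquad[1,f]=2\big(\partial_1(f)\tilde\partial_2-\partial_2(f)\tilde\partial_1\big).\tag{3}$$
All maximal tori of $M$ have dimension two [S1, Cor. 4.4].

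Fine gradings correspond to maximal diagonalizable subgroup schemes $D\subseteq\mathbf A$. Equivalence corresponds to conjugacy, and the universal group is the character group $G$ of $D$ [EK, §1.4]. Fix such a $D$. For a torus $\mathfrak t\subseteq M$, write $\mu_{\mathfrak t}$ for the subgroup of $\mathbf A_1$ with Lie algebra $\mathfrak t$.

By Lemma 7, $\mathbf A/A=\mathbf A_1/(\mathbf A_1\cap A)$. The coordinate ring of this scheme has dimension $5^5$ and five generators with zero fifth power. So it is the algebra $O$ with $m=5$, and its tangent space is $V=M/M_{(0)}$.

The action of $D$ grades $O$, and we use $P$, $s$, $I$ as in Lemma 4. The stabilizer of the closed point is $D_0=D\cap A$, and its character group is $G/P$.

By (F2), $D_0$ is conjugate into $T\ltimes A_u$, hence into $T$ by the conjugacy theorem for trigonalizable groups [Mi, Ch. 16]. Assume $D_0\subseteq T$. We have $s\le\dim V^{D_0}$.

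Any two of the five weights of $V$ form a basis of the character lattice of $T$, except for the pairs
$$\{a,a+2b\},\qquad\{b,2a+b\},\qquad\{2a+b,a+2b\}.\tag{4}$$
These span sublattices of index $2$, $2$ and $3$. In particular, $\dim V^{D_0}\ge2$ implies $|G/P|\le3$.

**Lemma 9.** *$P$ is a direct summand of $G$. Hence $D=D_0\times\mu_{\mathfrak s}$ for a torus $\mathfrak s$ of dimension $s$ with $\mathfrak s\cap M_{(0)}=0$.*

*Proof.* This is clear if $s=0$ or $|G/P|\le3$. Otherwise $s=\dim V^{D_0}=1$, so all the $w_j$ of Lemma 4 have degree outside $P$. Therefore $M^{D_0}=\bigoplus_{c\in P}M_c$ preserves $I$. We obtain a graded homomorphism of restricted Lie algebras
$$\pi:M^{D_0}\to\operatorname{Der}F[P]=\bigoplus_{c\in\mathbb F_5}Fy^c\eta,\qquad\eta=y\,\partial/\partial y.$$

Let $e$ be the basis vector of negative degree fixed by $D_0$. Then $\pi(e)\ne0$. Also $[h,e]=e$ for some $h\in\operatorname{Lie}T$. So the image of $\pi$ is nonabelian, and it contains $y^c\eta$ and $y^{c'}\eta$ for some $c\ne c'$ with $c\neq0$.

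We have $[y^c\eta,y^{c'}\eta]=(c'-c)y^{c+c'}\eta$, and the progression $c',c'+c,c'+2c,\dots$ reaches $0$ before it reaches $c$. So the image contains $\eta$.

Choose $\xi\in M$ of $G$-degree zero with $\pi(\xi)=\eta$. Replacing $\xi$ by $\xi^{5^n}$ for large $n$, we may assume it is semisimple. Since the grading is fine, $\operatorname{ad}\xi$ is scalar on each component. So $\xi\in\operatorname{Hom}(G,F)$. This homomorphism is nonzero on $P\cong\mathbb Z_5$, and therefore $P$ is a direct summand. ∎

**Lemma 10.** *If $s=1$, then $D_0$ is a one-dimensional torus, or $\mu_5$, or trivial.*

*Proof.* Write $\mathfrak s=Fh$ with $h^5=h$. Then $h$ is fixed by $D_0$. Let $e\in M_{[-i]}$ be its lowest standard component, so $i>0$.

If $e$ is not a $T$-weight vector, then $a-b$ vanishes on $D_0$, so $D_0$ is central in $GL_2$. In all cases we may therefore conjugate by $GL_2$, keeping $D_0\subseteq T$, so that $e$ has weight $\rho\in\{a,a+b,2a+b\}$. Then $D_0$ lies in the one-dimensional torus $S=\ker\rho$.

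Suppose that $D_0=\mu_N$ with $N\nmid5$. We will conjugate $h$ into $M^S$ using the centralizer $Z=Z_A(D_0)$. After this, $S$ commutes with $D$, so maximality gives $S\subseteq D\cap A=D_0$. This is a contradiction.

The group $Z$ is smooth, with Lie algebra $M_{(0)}^{D_0}$ [CGP, A.8.10]. Let $\nu$ be a cocharacter of $T$, and let $\xi\in\operatorname{Lie}Z$ have $\nu$-weight $n>0$. Then $Z$ contains an element
$$1+\operatorname{ad}\xi+(\text{operators of $\nu$-weight}\ge2n).\tag{5}$$
Indeed, the subgroup of $Z$ contracted by $\nu$ is smooth, and its Lie algebra is the positive part of $\operatorname{Lie}Z$ [CGP, 2.1.8]. Its coordinate ring is a polynomial ring on homogeneous generators. So it contains a $\nu$-equivariant curve through $1$ tangent to $\xi$, which gives (5).

*Case $\rho=a$.* Choose $\nu$ so that the $\nu$-weight is minus the coefficient of $b$. The zero weight space is $M^S$. The weights of $M$ with positive coefficient of $b$ are
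$$b-a,\quad b,\quad a+b,\quad2a+b,\quad a+2b.$$
The first four are nontrivial on $D_0$. The last occurs only in standard degree $-3$, whereas $h\in M_{(-1)}$. So $h$ has only nonnegative $\nu$-weights.

Write $h=h_0+h_n+\cdots$ in increasing $\nu$-weights, with $n>0$. Jacobson's formula and $h^5=h$ give $(\operatorname{ad}h_0)^4h_n=h_n$. Put $\xi=(\operatorname{ad}h_0)^3h_n$. It is fixed by $D_0$, and it lies in $M_{(0)}$ because its $\nu$-weight is positive. Applying (5) removes $h_n$ and otherwise changes only higher weights. After finitely many steps, $h\in M^S$.

*Cases $\rho=a+b$ and $\rho=2a+b$.* Write $M^{D_0}=M^S\oplus M'$, where $M'$ is the sum of the $S$-weight spaces of nonzero weight. We claim that
$$\ker(\operatorname{ad}e)^4=\operatorname{im}(\operatorname{ad}e)\quad\text{on }M'.\tag{6}$$
For $e\in F\partial_1$, this holds on all of $M$, and hence on each $S$-weight space.

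For $e\in F1$, formula (3) shows that $(\operatorname{ad}e)^4$ kills the summands $O(2;\underline1)$ and $W(2;\underline1)$. It kills $\tilde E$ exactly when $\operatorname{div}E$ is constant. Thus the quotient of the kernel by the image on $M$ is spanned by
$$x_1^4x_2^4,\qquad x_1\tilde\partial_1,\qquad x_2^4\tilde\partial_1,\qquad x_1^4\tilde\partial_2.$$
Their $S$-weights are $0,0,5a,-5a$. None of these occurs in $M'$, because $N\nmid5$. This proves (6).

Write $h=h'+h''$ with $h'\in M^S$ and $h''\in M'$. If $h''\ne0$, let $v$ be its lowest standard component, of degree $n>-i$. In Jacobson's expansion of $h^5$, a term with $j$ factors $h''$ has degree at least $jn-(5-j)i$. This bound increases strictly with $j$, and $(h')^5\in M^S$. So the $M'$-component of $h^5$ in degree $n-4i$ is $(\operatorname{ad}e)^4v$. It vanishes because $h^5=h$.

By (6), $v=[e,\xi]$ with $\xi\in M'$ of degree $n+i>0$. Apply (5) for the cocharacter defining the standard grading. This removes $v$ and otherwise changes only higher degrees. Again we reach $h\in M^S$ after finitely many steps. ∎

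*Proof of Theorem 3 for $M$.* Put $\mathfrak t=\operatorname{Lie}D$. Since $s\le\dim\mathfrak t\le2$, Lemmas 9 and 10 leave four possibilities.

1. $D=\mu_{\mathfrak t}$.
2. $D=T$, and $\dim(\mathfrak t\cap M_{(0)})=2$.
3. $D=S\times\mu_5$ for a one-dimensional torus $S$, and $\dim(\mathfrak t\cap M_{(0)})=1$.
4. $D=C\times\mu_{\mathfrak t}$ with $C$ of order $2$ or $3$, $\dim\mathfrak t=2$ and $\mathfrak t\cap M_{(0)}=0$.

In case 1, maximality of $D$ forces $\mathfrak t$ to be a maximal torus. In the other cases $\dim\mathfrak t=2$. So $\mathfrak t$ is always maximal, and $G$ is on the stated list. Every maximal torus $\mathfrak t$ occurs, because $\mu_{\mathfrak t}$ lies in some maximal $D$.

For injectivity, let $D$ and $D'$ be maximal with the same Lie algebra $\mathfrak t$. If one is in case 1, it is contained in the other, so they are equal. Otherwise they belong to the same case, since $\dim(\mathfrak t\cap M_{(0)})$ distinguishes the cases. Each is generated by $\mu_{\mathfrak t}$ and its reduced subgroup. It suffices to conjugate these reduced subgroups inside the group $Z_{\mathfrak t}$ of automorphisms fixing $\mathfrak t$ pointwise.

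In cases 2 and 3, maximality of $D$ and $D'$ makes the reduced subgroups maximal tori of $Z_{\mathfrak t}$. They are therefore conjugate.

In case 4, the associated graded space $\operatorname{gr}\mathfrak t$ is a two-dimensional subspace of the negative part of $M$, fixed by $C$. It is therefore spanned by the weight vectors of one of the pairs (4). Since $M_{[-3]}\cong M_{[-1]}\otimes\det$, an element of $GL_2$ fixing these two vectors preserves both coordinate axes. So it lies in $T$, and hence in $C$.

Consequently $C$ is a complement to $Z_{\mathfrak t}\cap A_u$ in $Z_{\mathfrak t}$. The same argument, applied to a conjugate of $D'$, shows this for $C'$. Unipotent groups in characteristic 5 are locally finite 5-groups. So $\langle C,C'\rangle$ is finite, and $C$ and $C'$ are conjugate in it by the Schur–Zassenhaus theorem. ∎
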